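\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[subsection]
\numberwithin{equation}{theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{caution}[theorem]{Caution}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypo}[theorem]{Hypothesis}

\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\gothg{\mathfrak{g}}
\def\gothh{\mathfrak{h}}

\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\trdeg}{trdeg}
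\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{L\"uroth's theorem for skew rational function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that every division ring between an arbitrary division ring $K$ and a
skew rational function field $K(x;\sigma,\delta)$ is generated over $K$ by one
element. We list these division rings explicitly when $\delta = 0$, and also
when the centralizer of $K$ lies in $K$. This answers a question of Legrand and
Paran. We also obtain results in several variables, including a skew form of
Igusa's theorem and Galois correspondences for crossed products and for rings
of differential operators.
\end{abstract}

\tableofcontents

\section*{Introduction}

A rational function field in one variable has many subfields, but they all look
alike: by L\"uroth's theorem, any field strictly larger than $k$ and contained
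in $k(x)$ has the form $k(s)$. Igusa \cite{igusa} showed that the same is true
of the subfields of $k(x_1,\dots,x_n)$ of transcendence degree $1$ over $k$. In
noncommutative algebra, the role of $k(x)$ is played by the division ring of
fractions $K(x;\sigma,\delta)$ of one of Ore's skew polynomial rings
\cite{ore}. Here $K$ is a division ring, $\sigma$ is an automorphism of $K$,
and $\delta$ is a $\sigma$-derivation. One would like to know the division
rings $L$ lying between $K$ and $K(x;\sigma,\delta)$.

This problem was taken up by Legrand and Paran \cite{legrand-paran}. They
extended the theorems of L\"uroth and Igusa to the case where $K$ has finite
dimension over its center and the variables are central. For a twisted variable
their results are conditional. For instance, when $K = \CC$ and $\sigma$ is
complex conjugation, they give an invariance condition on $L$ which is
sufficient, but not necessary, for $L$ to have a single generator
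\cite[Corollary~4.7]{legrand-paran}. Immediately afterwards, they pose the
problem of finding a precise and unconditional L\"uroth theorem for
$K(x;\sigma)$, with $K$ a division algebra, and more generally a version of
Igusa's theorem for skew function fields in several variables.

In this paper we solve the first problem with no restriction on $K$ or $\sigma$.
If no positive power of $\sigma$ is inner, then the only intermediate division
rings other than $K$ are the $K(x^n;\sigma^n)$ (Corollary~\ref{C:outer}).
Otherwise, each is built from an untwisted function field $K(s)$ by adjoining
a twisted radical, and we say exactly which data occur
(Theorem~\ref{T:finite-order}). For $\sigma = \id$, this removes the finiteness
hypothesis from the L\"uroth theorem of \cite{legrand-paran}. We also allow a
derivation, and show that for all $K, \sigma, \delta$, every intermediate
division ring has a single generator over $K$ (Theorem~\ref{T:luroth}). For the
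second problem, we reduce the description of intermediate division rings to
that of division subalgebras of the centralizer of $K$
(Theorem~\ref{T:galois}). We deduce an Igusa theorem whenever this centralizer
is commutative, as it always is when $K$ is a field (Theorem~\ref{T:igusa}).

The arguments are elementary, and are arranged in three steps. The difficulty
to be overcome is that a fraction may generate a $K$-bimodule of infinite
length, so that it cannot be split into homogeneous parts as a polynomial can.
We first prove a descent theorem which says that, in spite of this, an element
of $L$ can be written as a fraction whose numerator and denominator lie in $L$
and generate bimodules of finite length. This combines two old devices: the use
of the coefficients of a minimal equation in the textbook proof of L\"uroth's
theorem, and the argument of Dedekind and Artin for independence of
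automorphisms. We then treat one variable, where composition factors and
degrees determine $L$. Finally, we pass to several variables.

The last step also shows that for an outer crossed product $K * G$ which is an
Ore domain, the intermediate division rings correspond to the subgroups of $G$,
and that the division rings between $k(t_1,\dots,t_n)$ and the $n$-th Weyl skew
field correspond to foliations of affine $n$-space (for $k$ of characteristic
zero). Our statements on crossed products and on central variables resemble
theorems on von Neumann algebras due to Choda \cite{choda},
Izumi, Longo and Popa \cite{ilp}, and Ge and Kadison \cite{ge-kadison}, though
the proofs are unrelated. For a different noncommutative L\"uroth problem,
concerning subfields of free skew fields, see Derksen and Vol\v{c}i\v{c}
\cite{derksen-volcic}.

\section{Division rings as bimodules}

In this section, we work with an arbitrary extension of division rings. We
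prove the descent theorem and derive a Galois correspondence from it.

\subsection{Setup}

\begin{notation}
Throughout this paper, $K \subseteq D$ is an extension of division rings, and
$Z$ is the center of $K$; we do not assume that $Z$ is central in $D$. An
\emph{intermediate division ring} is a division subring of $D$ containing $K$.
For $X \subseteq D$, let $K \langle X \rangle$ be the smallest intermediate
division ring containing $X$. For a subring $P$ of $D$, put
\[
PP^{-1} = \{pq^{-1}: p, q \in P,\ q \neq 0\};
\]
this is a division ring if and only if $P$ is a right Ore domain.
\end{notation}

\begin{convention}
A division ring is \emph{centrally finite} if it has finite dimension over its
center. We use without further comment the basic theory of Ore domains and
skew polynomials \cite{cohn}, as well as Jacobson's density theorem, the
Skolem--Noether and double centralizer theorems for central simple algebras,
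and Kaplansky's theorem that a division ring satisfying a polynomial identity
is centrally finite \cite{rowen}.
\end{convention}

\begin{notation}
Let $C$ be the centralizer of $K$ in $D$, and put
\[
N = \{u \in D^\times: uKu^{-1} = K\}.
\]
Conjugation defines a homomorphism $\cl: N \to \Out(K)$ to the group of
automorphisms of $K$ modulo inner ones. We call $\cl(u)$ the \emph{class} of
$u$. The kernel of $\cl$ is $K^\times C^\times$, and $N$ normalizes $C$. Since
$K$ is simple with center $Z$, the ring $K \otimes_Z C$ is simple; hence
multiplication identifies it with a subring $KC$ of $D$.
\end{notation}

\begin{lemma} \label{L:stabilizer}
Let $L$ be a division subring of $D$, and let $V$ be a finite-dimensional left
$L$-subspace of $D$ containing $1$. Then $\{a \in D: Va \subseteq V\}$ is a
division subring of $D$ contained in $V$. In particular, if $V$ is a subring,
then it is a division ring.
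\end{lemma}
\begin{proof}
If $a \neq 0$ and $Va \subseteq V$, then right multiplication by $a$ is an
injective $L$-linear endomorphism of $V$. It is therefore bijective, so
$Va^{-1} = V$. The rest is clear.
\end{proof}

\subsection{Triangular bimodules}

\begin{defn}
By a \emph{bimodule} we mean a $(K,K)$-bimodule. For an automorphism $\alpha$
of $K$, let $K_\alpha$ be the bimodule which is free on the left on one
generator $w$, with $wk = \alpha(k)w$ for $k \in K$. It is simple, its
endomorphism ring is $Z$, and $K_\alpha \cong K_\beta$ if and only if $\alpha$
and $\beta$ have the same image in $\Out(K)$. We have
$K_\alpha \otimes_K K_\beta \cong K_{\alpha\beta}$.

A bimodule is \emph{triangular} if it has finite length and each of its
composition factors has the form $K_\alpha$. Such a bimodule has finite
dimension over $K$ on each side. Triangularity is preserved by passage to
subbimodules, quotients, extensions, and tensor products.
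\end{defn}

\begin{defn}
Let $T$ be the sum of all triangular subbimodules of $D$. Then $T$ is a
subring of $D$, and any finite subset of $T$ lies in one triangular
subbimodule.

Let $S \subseteq T$ be the additive span of $N$. For $\gamma \in \cl(N)$, let
$S_\gamma$ be the span of the elements of class $\gamma$; if $u$ is one such
element, then $S_\gamma = KCu$. The $S_\gamma$ are the isotypic components of
the semisimple bimodule $S$, so $S = \bigoplus_\gamma S_\gamma$ is a ring
graded by $\cl(N)$.
\end{defn}

\begin{lemma} \label{L:cyclic}
If $K$ is not centrally finite, then every triangular bimodule $W$ is generated
by one element.
\end{lemma}
\begin{proof}
By Nakayama's lemma, we may divide $W$ by its radical and assume that it is
semisimple. Each isotypic component then has the form $K_\alpha^m$. Since
$K_\alpha$ has infinite dimension over its endomorphism ring $Z$, we can choose
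an element of $K_\alpha^m$ whose coordinates are linearly independent over $Z$.
It generates $K_\alpha^m$ by the density theorem. The sum of these elements
generates $W$, because any subbimodule of $W$ is stable under the projections
onto the isotypic components.
\end{proof}

\subsection{Descent of fractions}

\begin{theorem} \label{T:descent}
Let $L$ be an intermediate division ring, and let $a \in L$.
\begin{enumerate}
\item[(a)]
If $a \in TT^{-1}$, then $a \in PP^{-1}$ for $P = L \cap T$.
\item[(b)]
If $a \in SS^{-1}$, then $a \in PP^{-1}$ for $P$ the additive span of
$L \cap N$.
\end{enumerate}
\end{theorem}
\begin{proof}
We first prove (a). Write $aq = p$ with $q \neq 0$ and with $p, q$ in a
triangular subbimodule $W$ of $D$. Choose a composition series
$0 = W_0 \subset \cdots \subset W_n = W$, elements
$w_m \in W_m \setminus W_{m-1}$, and automorphisms $\alpha_m$ such that
\[
w_m k \in \alpha_m(k) w_m + W_{m-1} \qquad (k \in K).
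\]
Let $I$ be the set of indices $i$ for which $w_i$ is not in the left $L$-span
$LW_{i-1}$ of $W_{i-1}$. For each $m$, the $w_i$ with $i \in I$ and $i \leq m$
form a left $L$-basis of $LW_m$. Let $\lambda_i: LW \to L$, for $i \in I$, be
the coordinate functions. Then $a \lambda_i(q) = \lambda_i(p)$ for all $i$, and
$\lambda_i(q) \neq 0$ for some $i$. It thus suffices to show that
$\lambda_i(W) \subseteq T$ for all $i \in I$.

We prove that $\lambda_i(W_m) \subseteq T$ for all $i$ by induction on $m$.
Since $W_m = Kw_m + W_{m-1}$, we need only check that the elements
$c_i = \lambda_i(w_m)$ belong to $T$. If $m \in I$, they are all $0$ or $1$.
Otherwise, we have
\[
w_m = \sum_{j \in I,\ j < m} c_j w_j.
\]
Fix $i \in I$ with $i < m$. Multiply this equation on the right by $k \in K$
and apply $\lambda_i$. The quantity $\lambda_i(w_j k)$ vanishes for $j < i$,
equals $\alpha_i(k)$ for $j = i$, and lies in $\lambda_i(W_{m-1})$ for
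$i < j < m$. Therefore
\begin{equation} \label{E:descent}
\alpha_m(k) c_i - c_i \alpha_i(k) \in \lambda_i(W_{m-1}) +
\sum_{j \in I,\ i < j < m} c_j \lambda_i(W_{m-1}).
\end{equation}
By the induction on $m$, $\lambda_i(W_{m-1})$ is a finite-dimensional left
$K$-subspace of $T$. By descending induction on $i$, we may also assume that
$c_j \in T$ for $j > i$. The right side of \eqref{E:descent} is then contained
in a triangular subbimodule $B$ of $D$ which does not depend on $k$. It follows
that $B + Kc_i$ is a bimodule, whose quotient by $B$ is either zero or
isomorphic to $K_{\alpha_m \alpha_i^{-1}}$. Hence $c_i \in T$, proving (a).

For (b), we may take $W = \bigoplus_m Kw_m$ with $w_m \in N$, so that
$w_m k = \alpha_m(k) w_m$. The same computation now gives
$\alpha_m(k) \lambda_i(w_m) = \lambda_i(w_m) \alpha_i(k)$. Each
$\lambda_i(w_m)$ is thus zero or in $L \cap N$, and so $\lambda_i(p)$ and
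$\lambda_i(q)$ lie in the span of $L \cap N$.
\end{proof}

\subsection{A Galois correspondence}

\begin{lemma} \label{L:normalizer}
Let $N_0$ be a subgroup of $N$ containing $K^\times$. Let $P$ and $A$ be the
additive spans of $N_0$ and $N_0 \cap C$, respectively. Then
\[
C \cap PP^{-1} = AA^{-1}, \qquad
N \cap PP^{-1} \subseteq (AA^{-1}) \cdot N_0.
\]
\end{lemma}
\begin{proof}
For $\gamma \in \cl(N_0)$, choose $u_\gamma \in N_0$ of class $\gamma$. Then
$P = \bigoplus_\gamma KAu_\gamma$ is a graded subring of $S$. Suppose that
$w \in N$ satisfies $wq = p$ with $p, q \in P$ and $q \neq 0$. Choose a nonzero
homogeneous component $q_\gamma$ of $q$; then $wq_\gamma = p_{\cl(w)\gamma}$.
In particular, $\cl(w) \in \cl(N_0)$.

If $w \in C$, choose a basis $(k_l)$ of $K$ over $Z$, and write
$q_\gamma = \sum_l k_l a_l u_\gamma$ and $p_\gamma = \sum_l k_l b_l u_\gamma$
with $a_l, b_l \in A$. Since $KC = K \otimes_Z C$, we get $wa_l = b_l$ for all
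$l$, whence $w \in AA^{-1}$. This proves the first assertion. For general $w$,
we can choose $u \in N_0$ inducing the same automorphism of $K$ as $w$, and
apply the first assertion to $wu^{-1} = p(uq)^{-1}$.
\end{proof}

\begin{defn}
A subgroup $N'$ of $N$ is \emph{admissible} if it contains $K^\times$ and
$(N' \cap C) \cup \{0\}$ is closed under addition. The latter set is then a
division subring of $C$ containing $Z$.
\end{defn}

\begin{theorem} \label{T:galois}
Suppose that $D = SS^{-1}$. Then $L \mapsto L \cap N$ is a bijection from the
set of intermediate division rings to the set of admissible subgroups of $N$.
Its inverse takes $N'$ to $PP^{-1}$, where $P$ is the additive span of $N'$.
\end{theorem}
\begin{proof}
The group $L \cap N$ is clearly admissible, and by Theorem~\ref{T:descent}(b)
it determines $L$ by the stated rule.

Conversely, let $N'$ be admissible, with span $P$. Put
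$E = (N' \cap C) \cup \{0\}$ and $H = \cl(N')$, and choose $u_\gamma \in N'$ of
class $\gamma$ for each $\gamma \in H$. Then
$P = \bigoplus_{\gamma \in H} KEu_\gamma$. Let $(c_l)$ be a left $E$-basis of
$C$. Let $\beta$ run over representatives of the cosets $H \beta$ in $\cl(N)$,
and choose $v_\beta \in N$ of class $\beta$. Since $u_\gamma$ normalizes both
$C$ and $E$, the elements $u_\gamma c_l u_\gamma^{-1}$ again form a left
$E$-basis of $C$. Hence
\[
S_{\gamma\beta} = KC u_\gamma v_\beta = \bigoplus_l KE u_\gamma c_l v_\beta,
\]
and so $S$ is a free left $P$-module on the elements $c_l v_\beta$.

Given nonzero $a, b \in P$, write $a^{-1}b = pq^{-1}$ with $p, q \in S$, so
that $ap = bq \neq 0$. Taking coordinates in our basis, we find that
$aP \cap bP \neq 0$. Thus $P$ is a right Ore domain, and $L = PP^{-1}$ is an
intermediate division ring. Lemma~\ref{L:normalizer}, applied with $N_0 = N'$
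and $A = E$, gives $L \cap N = N'$.
\end{proof}

\section{Skew function fields in one variable}

We now specialize to the setting of L\"uroth's theorem. The answer takes
different forms according to whether or not $C = Z$.

\subsection{Setup}

\begin{hypo}
Throughout this section, let $\sigma$ be an automorphism of $K$ and let
$\delta$ be a $\sigma$-derivation. Let $R = K[x;\sigma,\delta]$ be the ring of
polynomials $\sum_i a_i x^i$, multiplied using the rule
\[
xk = \sigma(k)x + \delta(k) \qquad (k \in K).
\]
This is a left and right principal ideal domain. We take
$D = K(x;\sigma,\delta)$ to be its division ring of fractions. We drop $\delta$
from the notation if $\delta = 0$, and then drop $\sigma$ if also
$\sigma = \id$.
\end{hypo}

\begin{defn}
The \emph{inner order} of $\sigma$ is its order in $\Out(K)$. A polynomial is
\emph{semi-invariant} if it lies in $R \cap N$; such polynomials are studied in
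\cite{lllm}.

The degree extends from $R$ to $D$ by $\deg(pq^{-1}) = \deg p - \deg q$, and
$-\deg$ is a valuation. An element of degree $m$ is the sum of a unique
\emph{leading term} $\ell x^m$, with $\ell \in K^\times$, and an element of
smaller degree. For $m \in \ZZ$ and $k \in K^\times$, the leading term of
$x^m k$ is $\sigma^m(k) x^m$.
\end{defn}

\begin{lemma} \label{L:basic}
\begin{enumerate}
\item[(a)]
The class of any $u \in N$ is that of $\sigma^{\deg u}$.
\item[(b)]
Any triangular subbimodule $W$ of $D$ is contained in $g^{-1}R$ for some monic
semi-invariant polynomial $g$.
\item[(c)]
We have $C \neq Z$ if and only if $\sigma$ has finite inner order and there
exists a nonconstant semi-invariant polynomial.
\end{enumerate}
\end{lemma}
\begin{proof}
If $uk = \alpha(k)u$ for all $k$, and $u$ has leading term $\ell x^m$, then
$\ell \sigma^m(k) = \alpha(k) \ell$. This proves (a).

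For (b), consider the left ideal $J = \{r \in R: rW \subseteq R\}$. It is
nonzero, because a right $K$-basis of $W$ has a common left denominator. Write
$J = Rg$ with $g$ monic. Since $KW = W$, we have $gk \in J$ for all $k \in K$,
and comparing leading terms gives $gk = \sigma^{\deg g}(k) g$.

For (c), suppose that $\sigma^d$ is inner for some $d > 0$ and that $g$ is a
nonconstant semi-invariant polynomial. By (a), some $K^\times$-multiple of
$g^d$ lies in $C$, so $C \neq Z$. Conversely, let $c \in C^\times$. If $\sigma$
has infinite inner order, then by (a) all elements of $C^\times$ have degree
$0$. The leading term $\ell$ of $c$ then lies in $Z$, and $c - \ell \in C$ must
vanish. If there is no nonconstant semi-invariant polynomial, then $c \in R$ by
(b) applied to $Kc$; so $c$ is semi-invariant, hence constant. In both cases
$c \in Z$.
\end{proof}

\subsection{The minimal equation}

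In one variable, the proof of Theorem~\ref{T:descent} can be made explicit as
follows.

\begin{prop} \label{P:minimal}
Let $L \neq K$ be an intermediate division ring.
\begin{enumerate}
\item[(a)]
(Finiteness)
For some $n \geq 1$, the elements $1, x, \dots, x^{n-1}$ form a left $L$-basis
of $D$.
\item[(b)]
(Generation)
If we write $x^n = \sum_{i=0}^{n-1} c_i x^i$ with $c_i \in L$, then
$L = K\langle c_0, \dots, c_{n-1} \rangle$.
\item[(c)]
(Triangularity)
The set $B = K + \sum_{i=0}^{n-1} c_i K$ is a triangular bimodule, whose
composition factors are among the $K_{\sigma^j}$ with $0 \leq j \leq n$.
\end{enumerate}
\end{prop}
\begin{proof}
Pick $a \in L \setminus K$, and write $aq = p$ with $p = \sum_i p_i x^i$ and
$q = \sum_i q_i x^i \neq 0$ in $R$. Then $\sum_i (aq_i - p_i) x^i = 0$, and
$aq_i - p_i \neq 0$ whenever $q_i \neq 0$. Hence there is a least $n$ such that
$1, x, \dots, x^n$ are left linearly dependent over $L$, and we can write
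$x^n = \sum_{i<n} c_i x^i$ with $c_i \in L$.

Put $L_0 = K\langle c_0, \dots, c_{n-1} \rangle$. The space
$V = \sum_{i<n} L_0 x^i$ is stable under right multiplication by $K$ and by
$x$, so $V = D$ by Lemma~\ref{L:stabilizer}. Thus $1, x, \dots, x^{n-1}$ form a
left basis of $D$ over both $L_0$ and $L$. Expanding an element of $L$ in this
basis shows that $L = L_0$. This proves (a) and (b).

For $k \in K$, write $x^j k = \sum_{i \leq j} f_{ji}(k) x^i$ with
$f_{ji}(k) \in K$; note that $f_{jj} = \sigma^j$. Multiplying the equation for
$x^n$ on the right by $k$ and comparing coefficients of $x^i$, we obtain
\begin{equation} \label{E:recursion}
\sigma^n(k) c_i - c_i \sigma^i(k) = -f_{ni}(k) + \sum_{i < j < n} c_j f_{ji}(k).
\end{equation}
Put $B_i = K + \sum_{i \leq j < n} c_j K$, so that $B_n = K$ and $B_0 = B$. By
\eqref{E:recursion} and descending induction, each $B_i$ is a bimodule, and
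$B_i/B_{i+1}$ is either zero or isomorphic to $K_{\sigma^{n-i}}$. This proves
(c).
\end{proof}

\subsection{The case of trivial centralizer}

\begin{defn}
By a \emph{skew variable} of degree $n \geq 1$, we mean a monic polynomial
$y \in R$ of degree $n$, with zero constant term, such that
\[
\delta_y(k) = yk - \sigma^n(k) y
\]
belongs to $K$ for all $k \in K$. Up to normalization, these are the
change-of-variable polynomials of Lam and Leroy \cite{lam-leroy}. The map
$\delta_y$ is a $\sigma^n$-derivation, and the powers of $y$ have distinct
degrees. Hence $K \langle y \rangle = K(y;\sigma^n,\delta_y)$ is again a skew
rational function field.
\end{defn}

\begin{theorem} \label{T:outer}
Suppose that $C = Z$. Then $y \mapsto K(y;\sigma^{\deg y},\delta_y)$ is a
bijection from the set of skew variables to the set of intermediate division
rings other than $K$.
\end{theorem}
\begin{proof}
Let $L \neq K$ be an intermediate division ring, and set notation as in
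Proposition~\ref{P:minimal}.

\vspace{5pt}
\textbf{\underline{Step 1:}}
We show that the $c_i$ are polynomials. By Lemma~\ref{L:basic}(b), we have
$B \subseteq g^{-1}R$ for some monic semi-invariant $g$, say of degree $r$.
There is nothing to prove if $r = 0$. If $r > 0$, then $\sigma$ has infinite
inner order by Lemma~\ref{L:basic}(c). Let $R_{<r}$ be the bimodule of
polynomials of degree less than $r$. Division by $g$ gives
$R = gR \oplus R_{<r}$, and hence a decomposition of bimodules
\[
g^{-1}R = R \oplus g^{-1}R_{<r}.
\]
The composition factors of the second summand are the $K_{\sigma^j}$ with
$-r \leq j < 0$. By Proposition~\ref{P:minimal}(c), none of these is a
composition factor of $B$. Thus $B$ projects to zero in the second summand, and
$B \subseteq R$.

\vspace{5pt}
\textbf{\underline{Step 2:}}
We show that every nonzero element of $P = L \cap R$ has degree divisible by
$n$. By Step~1 and Proposition~\ref{P:minimal}(b), $P$ contains the $c_i$ and is
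larger than $K$. The degrees of its nonzero elements form a monoid; let
$n' \geq 1$ be their greatest common divisor.

Considering degrees modulo $n'$, we see that $1, x, \dots, x^{n'-1}$ are left
linearly independent over $P$. Since $1, x, \dots, x^n$ are not, we have
$n' \leq n$. On the other hand, the monoid contains all large multiples of
$n'$. The left $K$-space $P_{\leq M}$ of elements of $P$ of degree at most $M$
therefore has dimension at least $M/n' - O(1)$ as $M \to \infty$. The sum
$\sum_{i<n} P_{\leq M}\, x^i$ is direct, and consists of polynomials of degree
less than $M+n$. Hence $nM/n' \leq M + O(1)$, and so $n \leq n'$.

\vspace{5pt}
\textbf{\underline{Step 3:}}
By Step~2, the nonzero terms on the right side of $x^n = \sum_{i<n} c_i x^i$
have distinct degrees modulo $n$, so each has degree at most $n$. For $i > 0$,
this gives $\deg c_i < n$, whence $c_i \in K$. Consequently,
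\[
y = c_0 = x^n - \sum_{i=1}^{n-1} c_i x^i
\]
generates $L$ over $K$. It is a skew variable by \eqref{E:recursion} with
$i = 0$.

Finally, suppose that $L = K \langle y' \rangle$ for a second skew variable
$y'$. The group $\deg(L^\times)$ is generated both by $\deg y$ and by
$\deg y'$, so $\deg y' = n$. Then $y - y' \in P$ has degree less than $n$ and
zero constant term, so it vanishes by Step~2.
\end{proof}

\begin{corollary} \label{C:outer}
\begin{enumerate}
\item[(a)]
If $\delta = 0$ and $\sigma$ has infinite inner order, then the intermediate
division rings are $K$ and the $K(x^n;\sigma^n)$ for $n \geq 1$.
\item[(b)]
If $K$ has characteristic zero, $\sigma = \id$, and the derivation $\delta$ is
not inner, then the only intermediate division rings are $K$ and $D$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $y = \sum_{i \leq n} a_i x^i$ be monic of degree $n \geq 1$. In case (a),
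we have $C = Z$ by Lemma~\ref{L:basic}(c). If $y$ is a skew variable, then
$a_i \sigma^i(k) = \sigma^n(k) a_i$ for $0 < i < n$ and all $k$, which forces
$a_i = 0$.

In case (b), the coefficient of $x^{n-1}$ in $yk - ky$ is
$n\delta(k) + a_{n-1}k - ka_{n-1}$, which cannot vanish for all $k$. Hence $y$
is not semi-invariant, so $C = Z$ by Lemma~\ref{L:basic}(c); moreover, $y$ can
only be a skew variable if $n = 1$. In both cases, we conclude by
Theorem~\ref{T:outer}.
\end{proof}

\subsection{Automorphisms of finite inner order}

In this subsection, we complete the classification for $\delta = 0$.

\begin{hypo} \label{H:finite}
Throughout this subsection, assume that $\delta = 0$ and that $\sigma$ has
finite inner order $d$. Choose $c \in K^\times$ with $\sigma^d(k) = ckc^{-1}$
for all $k$, and put $t = c^{-1}x^d \in C$.
\end{hypo}

\begin{remark} \label{R:finite}
The group $N_0 = \bigcup_{j \in \ZZ} K^\times x^j$ spans the ring of skew
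Laurent polynomials, so $D = SS^{-1}$. The span of $N_0 \cap C$ is
$Z[t,t^{-1}]$. By Lemma~\ref{L:normalizer}, we have
\[
C = Z(t), \qquad N = Z(t)^\times N_0.
\]
Let $\tau$ be the automorphism $g \mapsto xgx^{-1}$ of $Z(t)$. It acts on $Z$ by
$\sigma$, and multiplies $t$ by the element $\sigma(c)^{-1}c$ of $Z$.

For $s \in Z(t) \setminus Z$, the ring $K \otimes_Z Z[s]$ embeds into $D$. Hence
$K \langle s \rangle$ is the untwisted function field $K(s)$. It is contained
in $K(t)$, so its nonzero elements have degrees divisible by $d$.
\end{remark}

\begin{theorem} \label{T:finite-order}
Under Hypothesis~\ref{H:finite}, the intermediate division rings other than $K$
are exactly the rings
\begin{equation} \label{E:cyclic}
L = \bigoplus_{j=0}^{e-1} K(s)\, y^j, \qquad y = gx^m,
\end{equation}
where $m, e$ are positive integers with $me = d$, and $s \in Z(t) \setminus Z$
and $g \in Z(t)^\times$ satisfy the following conditions.
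\begin{enumerate}
\item[(i)]
We have $\tau^m(Z(s)) = Z(s)$.
\item[(ii)]
The element $h = t \prod_{j=0}^{e-1} \tau^{mj}(g)$ belongs to $Z(s)$.
\end{enumerate}
The ring $L$ determines, and is determined by, the integer $m$, the field
$Z(s)$, and the coset $g Z(s)^\times$. Moreover, $L = K \langle s \rangle$ if
$e = 1$, and $L = K \langle s + y \rangle$ if $e > 1$.
\end{theorem}
\begin{proof}
By Theorem~\ref{T:galois}, we must list the admissible subgroups $N'$ of $N$.
Note that for $y = gx^m$ and $h$ as in (ii), we always have $y^e = ch$, and
conjugation by $y$ acts on $Z(t)$ by $\tau^m$.

Let $N'$ be admissible. By the commutative L\"uroth theorem, the field
$E = (N' \cap C) \cup \{0\}$ equals $Z(s)$ for some $s \in Z(t)$. The group
$\cl(N')$ is generated by the class of $\sigma^m$ for a unique positive divisor
$m$ of $d$; put $e = d/m$. Since $K^\times \subseteq N'$ and $x^d = ct$, there
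is an element of $N'$ of the form $y = gx^m$ with $g \in Z(t)^\times$, and $g$
is unique up to a factor in $E^\times$. The group $N'$ is generated by
$K^\times$, $E^\times$, and $y$. Condition (i) holds because $y$ normalizes
$N' \cap C$, and (ii) holds because $h = c^{-1}y^e \in N' \cap C$. If $E = Z$,
then $y^e \in K$, so $\deg y = 0$. As $\deg y \equiv m \pmod{d}$, this forces
$e = 1$ and $N' = K^\times$, which corresponds to $L = K$.

Conversely, suppose given data satisfying (i) and (ii), and put $E = Z(s)$. Then
$N' = \bigcup_{j \in \ZZ} K^\times E^\times y^j$ is a group. An element of
$K^\times E^\times y^j$ can centralize $K$ only if $e$ divides $j$, in which
case it lies in $K^\times E^\times$. Hence $N' \cap C = E^\times$, so $N'$ is
admissible and gives back the same data.

The sum $\sum_{j<e} K(s) y^j$ is a ring, because $y$ normalizes $K(s)$ and
$y^e \in K(s)$. By Lemma~\ref{L:stabilizer}, it is the division ring generated
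by $N'$. The sum is direct because the degrees in different summands are
distinct modulo $d$. This proves \eqref{E:cyclic}. For the last assertion, if
$e > 1$, then $Ks$ and $Ky$ are nonisomorphic simple bimodules, so the bimodule
generated by $s+y$ contains both $s$ and $y$.
\end{proof}

The case $d = 1$ is due to Legrand and Paran \cite{legrand-paran} when $K$ is
centrally finite.

\begin{corollary}
For any division ring $K$, every division ring $L$ with
$K \subsetneq L \subseteq K(x)$ equals $K(s)$ for some $s \in Z(x) \setminus Z$.
\end{corollary}

The following example shows that \eqref{E:cyclic} cannot be simplified to the
shape found in Theorem~\ref{T:outer}, even for subrings of index $2$.

\begin{example}
Take $K = \CC$ and let $\sigma$ be complex conjugation, so that $t = x^2$ and
$\tau$ conjugates the coefficients of a rational function of $t$. Fix
$r \geq 2$. For $j = 1, \dots, r$, let $\theta_j$ be a root of $jX^2 - X + j$;
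it is not real. Put
\[
s = \frac{t}{1+t^2}, \qquad
g = \frac{1}{t-\sqrt{-1}} \prod_{j=1}^r \frac{\sqrt{j}\,(t - \theta_j)}{t-\sqrt{-1}},
\qquad y = gx.
\]
Then $y^2 = t g \tau(g) = s \prod_{j=1}^r (j-s)$. Hence
$L = \CC(s) \oplus \CC(s)y$ is an intermediate division ring, and it has index
$2$ in $D$.

We claim that $L$ is not generated over $\CC$ by any $y'$ which satisfies a rule
$y'k = \sigma'(k)y' + \delta'(k)$ with $\sigma'(k), \delta'(k) \in \CC$.
Suppose otherwise, and write $y' = a + by$ with $a, b \in \CC(s)$. Then
$b \neq 0$, so the rule forces $\sigma' = \sigma$ and $a \in \CC$. We may thus
take $a = 0$, and then $y'^2 = b\,\tau(b)\, y^2$ must generate the field
$\CC(s)$. This is impossible, since that function of $s$ has odd order at each
of the three points $s = 0, 1, 2$.
\end{example}

\subsection{Generation by one element}

We now return to arbitrary $K$, $\sigma$, and $\delta$.

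\begin{theorem} \label{T:luroth}
Every division ring $L$ with $K \subseteq L \subseteq K(x;\sigma,\delta)$ has
the form $K \langle v \rangle$ for some $v \in L$.
\end{theorem}
\begin{proof}
We may assume that $L \neq K$. If $K$ is not centrally finite, then by
Lemma~\ref{L:cyclic} we may take $v$ to be a generator of the bimodule $B$ of
Proposition~\ref{P:minimal}. If $C = Z$, we apply Theorem~\ref{T:outer}. We thus
assume hereafter that $K$ is centrally finite and that $C \neq Z$. By
Lemma~\ref{L:basic}(c), $\sigma$ has finite inner order and there is a
nonconstant semi-invariant polynomial.

If $\sigma(z) \neq z$ for some $z \in Z$, then $x' = xz - zx$ is a polynomial of
degree $1$ satisfying $x'k = \sigma(k)x'$ for all $k$. Then $D = K(x';\sigma)$,
and Theorem~\ref{T:finite-order} applies. Otherwise, $\sigma$ is inner by the
Skolem--Noether theorem. After multiplying $x$ on the left by an element of
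$K^\times$, we may then assume that $\sigma = \id$.

\vspace{5pt}
\textbf{\underline{Step 1:}}
We determine $C$. Monic semi-invariant polynomials now centralize $K$; let $t$
be one of least positive degree. Given $f \in R \cap C$, write $f = qt + r$
with $\deg r < \deg t$. By uniqueness of quotient and remainder, $q$ and $r$
centralize $K$, and then $r \in Z$ by minimality of $\deg t$. By induction on
degree, $R \cap C = Z[t]$. Applying Lemma~\ref{L:basic}(b) to $Kc$ for
$c \in C$, we deduce that $C = Z(t)$.

The ring $KC$ has finite dimension over $C$, so it is a division ring. By
Proposition~\ref{P:minimal}(a), $D$ is a finite sum of spaces $KCx^i$. This has
two consequences. First, $D = T$, since the ring $T$ contains $K$, $C$, and $x$.
Second, right multiplication embeds $D^{\op}$ into a matrix ring over the field
$C$, so $L$ satisfies a polynomial identity and is centrally finite.

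\vspace{5pt}
\textbf{\underline{Step 2:}}
Let $F$ be the center of $L$, and put $M = L \cap C$; this is a finite field
extension of $F$. We find $w \in L^\times$ which commutes with no element of
$M \setminus F$. The algebra $A = M \otimes_F M$ acts on $L$ by left and right
multiplication, and the action is faithful because
$L \otimes_F L^{\op} \cong \End_F(L)$. As a tensor product of Frobenius
algebras, $A$ is a commutative Frobenius algebra. It is therefore a product of
local algebras $A_j$, each having a unique minimal ideal. Choose
$w_j \in A_j L$ not killed by that ideal. Then $w = \sum_j w_j$ has zero
annihilator in $A$. If $\mu \in M$ commutes with $w$, it follows that
$\mu \otimes 1 = 1 \otimes \mu$, that is, $\mu \in F$.

\vspace{5pt}
\textbf{\underline{Step 3:}}
By the commutative L\"uroth theorem, $M = Z(s)$ for some $s \neq 0$. Since
$w \in T$, the bimodule $KwK$ contains a simple subbimodule $Ku$ with
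$u \in N$. By Lemma~\ref{L:basic}(a), we may rescale $u$ so that $u \in C$, and
then $u \in M$. Put
\[
v = su^{-1}w, \qquad L' = K \langle v \rangle \subseteq L.
\]
The bimodule $KvK = su^{-1} KwK$ contains $s$. Hence $L'$ contains $M$, and
therefore also $F$ and $w$. The centralizer of $L'$ in $L$ consists of elements
of $M$ commuting with $w$, so it equals $F$. By the double centralizer theorem,
$L' = L$.
\end{proof}

\begin{remark}
Corollary~\ref{C:outer}(a) and Theorem~\ref{T:finite-order} together list the
intermediate division rings of every $K(x;\sigma)$, which is the case asked
about in \cite{legrand-paran}. If $C \neq Z$ and $\delta$ cannot be removed by
a change of variable, then we have proved finiteness of the index and
generation by one element, but we do not give a list.
\end{remark}

\section{Skew function fields in several variables}

In this section, we apply Theorems~\ref{T:descent} and~\ref{T:galois} in
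situations where there is no longer a single minimal equation.

\subsection{Crossed products}

\begin{defn}
A \emph{crossed product} of $K$ by a group $G$ is a ring
$K * G = \bigoplus_{g \in G} K u_g$ containing $K$, in which $u_1 = 1$, each
$u_g$ is a unit normalizing $K$, and $u_g u_h \in K^\times u_{gh}$. We say that
it is \emph{outer} if $u_g$ does not induce an inner automorphism of $K$ for
any $g \neq 1$.
\end{defn}

\begin{theorem}
Let $K * G$ be an outer crossed product which is a right Ore domain, and let
$D$ be its division ring of fractions. Then
$H \mapsto K \langle u_h: h \in H \rangle$ is a bijection from the set of
subgroups of $G$ to the set of intermediate division rings.
\end{theorem}
\begin{proof}
Put $N_0 = \bigcup_g K^\times u_g$. Outerness gives $N_0 \cap C = Z^\times$, so
by Lemma~\ref{L:normalizer} we have $C = Z$ and $N = N_0$. Thus
$N/K^\times \cong G$, and every subgroup of $N$ containing $K^\times$ is
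admissible. We conclude by Theorem~\ref{T:galois}.
\end{proof}

\begin{remark}
The Ore hypothesis holds whenever $G$ is poly-(infinite cyclic), as $K * G$ is
then a noetherian domain.
\end{remark}

\subsection{Igusa's theorem}

\begin{hypo} \label{H:several}
Throughout this subsection, let $\sigma_1, \dots, \sigma_n$ be commuting
automorphisms of $K$. Let $D = K(x_1,\dots,x_n;\sigma_1,\dots,\sigma_n)$ be the
division ring of fractions of the ring of Laurent polynomials in commuting
variables $x_i$ satisfying $x_i k = \sigma_i(k) x_i$. For
$\lambda \in \ZZ^n$, we write $x^\lambda$ and $\sigma^\lambda$ for the
corresponding monomials.
\end{hypo}

\begin{notation} \label{N:lattice}
Let $\Lambda$ be the group of $\lambda \in \ZZ^n$ for which $\sigma^\lambda$ is
inner. Choose a basis $\lambda_1, \dots, \lambda_r$ of $\Lambda$ and elements
$t_j \in K^\times x^{\lambda_j} \cap C$. Their multiplicative commutators lie
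in $K^\times \cap C = Z^\times$. Applying Lemma~\ref{L:normalizer} to
$N_0 = \bigcup_\lambda K^\times x^\lambda$, we see that $C$ is the division
ring generated by $Z$ and $t_1, \dots, t_r$, and that $N = C^\times N_0$. We
may thus identify $\cl(N)$ with $\ZZ^n/\Lambda$.

Taking leading exponents for the lexicographic order defines a homomorphism
$\deg: D^\times \to \ZZ^n$, and a sum of elements of distinct degrees is
nonzero. Since $K \langle C \rangle$ is the ring of fractions of
$\bigoplus_{\lambda \in \Lambda} Kx^\lambda$, its nonzero elements have degrees
in $\Lambda$. In particular, $\cl(u) = \deg u + \Lambda$ for $u \in N$.
\end{notation}

Theorem~\ref{T:galois} applies to $D$. When all of the $\sigma_i$ are trivial,
we have $N = K^\times C^\times$, and it reads as follows.

\begin{corollary}
For any division ring $K$, the map $L \mapsto L \cap Z(x_1,\dots,x_n)$ is a
bijection from the division rings between $K$ and $K(x_1,\dots,x_n)$ to the
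fields between $Z$ and $Z(x_1,\dots,x_n)$.
\end{corollary}

\begin{defn}
Suppose that $C$ is commutative, so that $C = Z(t_1,\dots,t_r)$ is purely
transcendental over $Z$. This holds if $r \leq 1$. It also holds if
$\sigma^\lambda = \id$ for all $\lambda \in \Lambda$, and hence whenever $K$ is
a field. Define the \emph{dimension} of an intermediate division ring $L$ to be
\[
\dim(L/K) = \trdeg_Z(L \cap C) + \rank \cl(L \cap N).
\]
Then $\dim(D/K) = n$, and for $D$ commutative, $\dim(L/K)$ is the transcendence
degree of $L$ over $K$.
\end{defn}

\begin{theorem} \label{T:igusa}
Under Hypothesis~\ref{H:several}, suppose that $C$ is commutative, and let $L$
be an intermediate division ring. If $\dim(L/K) = 0$, then $L = K$. If
$\dim(L/K) = 1$, then one of the following holds.
\begin{enumerate}
\item[(a)]
We have $L = K(y;\sigma^\lambda)$, where $y = gx^\lambda$ with $g \in C^\times$
and $\sigma^\lambda$ has infinite inner order.
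\item[(b)]
We have $L = \bigoplus_{\gamma \in H} K(s) u_\gamma$, a crossed product of $K(s)$
by a finite subgroup $H$ of $\ZZ^n/\Lambda$, where $s \in C \setminus Z$ and
$u_\gamma \in N$ has class $\gamma$.
\end{enumerate}
In particular, if $\ZZ^n/\Lambda$ is torsion-free, then every intermediate
division ring of dimension $1$ is a skew rational function field in one
variable over $K$.
\end{theorem}
\begin{proof}
Put $N' = L \cap N$, $E = L \cap C$, and $H = \cl(N')$. By
Theorem~\ref{T:galois}, $L$ is generated by $N'$.

Suppose first that $E$ is algebraic over $Z$, so that $E = Z$. Then $\cl$
induces an isomorphism $N'/K^\times \cong H$. This map factors through
$\deg: N'/K^\times \to \ZZ^n$, which must therefore be injective; so $H$ is
free abelian. If $H$ has rank $0$, then $L = K$. If $H$ has rank $1$, then $N'$
is generated by $K^\times$ and one element $y = gx^\lambda$, whose class has
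infinite order. The powers of $y$ have distinct degrees, and we obtain (a).

In the remaining case, $E$ has transcendence degree $1$ and $H$ is finite. By
the commutative theorem of Igusa, which holds over any ground field
\cite{igusa}, \cite[Chapter~1]{schinzel}, we have $E = Z(s)$ for some $s$.
Choose $u_\gamma \in N'$ of class $\gamma$ for each $\gamma \in H$, taking the
element $1$ for the trivial class. The $u_\gamma$ normalize $K(s)$ and multiply
according to the group law of $H$ up to factors in $K^\times E^\times$. Hence
$\sum_\gamma K(s) u_\gamma$ is a subring of $L$ containing $N'$, and it equals
$L$ by Lemma~\ref{L:stabilizer}. The sum is direct by consideration of degrees
modulo $\Lambda$. This gives (b).
\end{proof}

\begin{caution}
If $C$ is not commutative, Theorem~\ref{T:galois} still describes the
intermediate division rings in terms of division subalgebras of $C$, but we
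make no rationality assertion about the latter. Compare
\cite[Example~4.8]{legrand-paran}, which recalls that the first Weyl skew field
contains the function field of an elliptic curve.
\end{caution}

\subsection{Differential operators}

We end by extending Corollary~\ref{C:outer}(b), for $K$ a field, to several
derivations.

\begin{defn}
Let $K$ be a field of characteristic zero. A \emph{foliation} of $K$ is a
finite-dimensional $K$-vector space $\gothg$ of derivations of $K$ which is
closed under commutators. Let $R_\gothg$ be the ring of additive endomorphisms
of $K$ generated by $K$ and $\gothg$.
\end{defn}

\begin{remark} \label{R:symbols}
Since evaluations at elements of $K$ span the dual of $\gothg$, we can find a
basis $\partial_1, \dots, \partial_r$ of $\gothg$ and $t_1, \dots, t_r \in K$
such that $(\partial_i(t_j))$ is the identity matrix. The derivation
$[\partial_i, \partial_j] \in \gothg$ kills $t_1, \dots, t_r$, so it vanishes.
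Taking the commutator with $t_j$ acts on polynomials in the $\partial_i$ as
formal differentiation with respect to $\partial_j$. It follows that the
monomials in the $\partial_i$ form a left $K$-basis of $R_\gothg$. The graded
ring of $R_\gothg$ for the filtration by order is thus $\Sym_K \gothg$. Hence
$R_\gothg$ is a noetherian domain; we denote its division ring of fractions by
$D_\gothg$. If $\gothh \subseteq \gothg$ is another foliation, then the symbols
of the elements of $R_\gothh$ are the homogeneous elements of $\Sym_K \gothh$.
\end{remark}

\begin{theorem}
Let $\gothg$ be a foliation of a field $K$ of characteristic zero. Then
$\gothh \mapsto D_\gothh$ is a bijection from the set of foliations contained in
$\gothg$ to the set of division rings between $K$ and $D_\gothg$. Its inverse is
$L \mapsto L \cap \gothg$.
\end{theorem}
\begin{proof}
Put $R = R_\gothg$ and $D = D_\gothg$, and set notation as in
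Remark~\ref{R:symbols}. We first check that $T = R$. Each $K + K\partial_i$ is
triangular, so $R \subseteq T$. For $W \subseteq D$ triangular, the left ideal
$J = \{a \in R: aW \subseteq R\}$ is nonzero and stable under right
multiplication by $K$, as in Lemma~\ref{L:basic}(b). By taking repeated
commutators with the $t_j$, we find a nonzero element of $K$ in $J$. Hence
$W \subseteq R$.

Let $L$ be an intermediate division ring. By Theorem~\ref{T:descent}(a), we have
$L = PP^{-1}$ for $P = L \cap R$. The space $\gothh = L \cap \gothg$ is a
foliation, and $R_\gothh \subseteq P$. We show by induction on the order $m$ of
$a \in P$ that $a \in R_\gothh$; this is clear for $m = 0$. For $m \geq 1$, let
$\phi \in \Sym^m_K \gothg$ be the symbol of $a$. Taking $m-1$ commutators with
the $t_j$ produces elements of $P \cap (K \oplus \gothg) = K \oplus \gothh$, so
all partial derivatives of $\phi$ of order $m-1$ lie in $\gothh$. If $\xi$ is a
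linear form on $\gothg$ vanishing on $\gothh$, then the derivative of $\phi$
along $\xi$ is a form of degree $m-1$ whose partial derivatives of order $m-1$
all vanish; so it is zero. It follows that $\phi \in \Sym^m_K \gothh$. We can
thus lower the order of $a$ by subtracting an element of $R_\gothh$. This proves
that $P = R_\gothh$, whence $L = D_\gothh$.

It remains to see that $D_\gothh \cap \gothg = \gothh$ for any foliation
$\gothh \subseteq \gothg$. Suppose that $\partial \in \gothg$ satisfies
$\partial q = p$ with $p, q \in R_\gothh$ nonzero. Taking symbols, we find that
$\partial$ times a nonzero element of $\Sym_K \gothh$ lies in $\Sym_K \gothh$.
This forces $\partial \in \gothh$.
\end{proof}

\begin{example}
For $K = k(t_1,\dots,t_n)$ and $\gothg$ the space of all $k$-linear derivations,
$D_\gothg$ is the $n$-th Weyl skew field over $k$. Its division subrings
containing $K$ thus correspond to the algebraic foliations, possibly singular,
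of affine $n$-space.
\end{example}

\end{document}
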